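\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}

\title{The exact additive energy criterion for\\ Poissonian pair correlation in measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a_1<a_2<\dots$ be integers, and let $E_N$ be the number of solutions of $a_i+a_j=a_k+a_l$ with indices at most $N$. We prove that the pair correlation of $(a_n\alpha)$ modulo $1$ tends to the Poisson limit in measure, as a function of $\alpha$, if and only if $E_N=o(N^3)$. Earlier sufficient conditions on the energy needed a saving of a power of $\log N$. Our estimate depends only on the ratio $E_N/N^3$, and it covers cases where the variance is unbounded.

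It follows that convergence in measure obeys a zero-one law: if it takes place on a set of positive measure, it takes place on the whole circle. For pointwise convergence we prove a weaker statement: if almost every $\alpha$ in one interval is Poissonian, then so is almost every real $\alpha$. Whether the interval can be replaced by any set of positive measure remains open.
\end{abstract}

\tableofcontents

\section{Introduction, main results}

We write $\#B$ for the cardinality of a finite set $B$ and $\|x\|$ for the distance from $x$ to the nearest integer. The notation $f\ll g$ means $f\le Cg$ with an absolute constant $C$. For $Y\subset\Z$, the set of sums of $\ell$ elements of $Y$ is denoted by $\ell Y$.

The letter $A$ always stands for a set of $N\ge2$ integers. Its difference function, \emph{additive energy} and normalized energy are
\[
 r(d)=\#\{(a,a')\in A^2: a-a'=d\},\qquad E(A)=\sum_{d\in\Z}r(d)^2,\qquad \eta(A)=\frac{E(A)}{N^3}.
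\]
We have $1/N\le\eta(A)\le1$.

\subsection{Pair correlation, main questions}

For real $\alpha$ and $s>0$ put
\[
 R_A(\alpha,s)=\frac1N\,\#\Big\{(a,a')\in A^2: a\ne a',\ \|(a-a')\alpha\|\le \frac sN\Big\}.
\]
If $(a_n)$ is a strictly increasing sequence of integers, then $R_N$ and $\eta_N$ denote $R_A$ and $\eta(A)$ for $A=\{a_1,\dots,a_N\}$.

\begin{defn}[Poissonian pair correlation]
A number $\alpha$ is \emph{Poissonian} for $(a_n)$ if $R_N(\alpha,s)\to2s$ for every $s>0$. The sequence is \emph{metric Poissonian} if almost every $\alpha$ is Poissonian. It is \emph{Poissonian in measure} if, for every $s>0$, the functions $R_N(\cdot,s)$ tend to $2s$ in Lebesgue measure on $[0,1]$.
\end{defn}

The limit $2s$ is the one produced by independent uniform points. The powers $(n^k)$ with $k\ge2$ are metric Poissonian,\footnote{Rudnick and Sarnak \cite{RS}.} and so are lacunary sequences.\footnote{Rudnick and Zaharescu \cite{RZ}.} What these examples have in common is small energy. A sequence is metric Poissonian if $\eta_N=O(N^{-\epsilon})$ for some $\epsilon>0$,\footnote{Aistleitner, Larcher and Lewko \cite{ALL}.} and Bloom and Walker\footnote{\cite{BW}. See also Bloom, Chow, Gafni and Walker \cite{BCGW} for dense sequences.} weakened this condition to
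\begin{equation}\label{eq:BW}
 \eta_N=O\big((\log N)^{-C}\big)
\end{equation}
with a large constant $C$. At the other extreme, if $\limsup\eta_N>0$, then no $\alpha$ is Poissonian.\footnote{Larcher and Stockinger \cite{LS}. Failure on a set of positive measure is due to Bourgain, in the appendix to \cite{ALL}.}

Between the two extremes, the energy does not decide the metric Poissonian property. Bourgain showed that $\eta_N\to0$ is not sufficient.\footnote{Appendix to \cite{ALL}.} The primes, for which $\eta_N$ has order $1/\log N$, are not metric Poissonian,\footnote{Walker \cite{W}.} while some sequences of larger energy are.\footnote{Aistleitner, Lachmann and Technau \cite{ALT}.} Almost everywhere convergence, however, can be destroyed by rare exceptional values of $N$. These results do not say what the first $N$ points look like for a given large $N$ and most $\alpha$.

\begin{quest}[Energy criterion]\label{q:energy}
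Which sequences are Poissonian in measure? Does the additive energy decide this?
\end{quest}

\begin{quest}[Zero-one law]\label{q:01}
If the pair correlation has the Poisson limit on a set of $\alpha$ of positive measure, does it have this limit on a set of full measure?\footnote{For pointwise convergence this is a known open question; see for instance Hauke and Zafeiropoulos \cite{HZ}.}
\end{quest}

\subsection{Main results}

Our main estimate concerns a single finite set. Its right side depends on the set only through $\eta(A)$.

\begin{thm}[Small energy forces Poissonian pair correlation]\label{thm:main}
There is an absolute constant $c>0$ such that for every set $A$ of $N\ge2$ integers and every $0<s<N/2$,
\begin{equation}\label{eq:main}
 \int_0^1|R_A(\alpha,s)-2s|\,d\alpha\ll(s+\sqrt s)\exp\Big(-c\sqrt{\log(1/\eta(A))}\Big).
\end{equation}
\end{thm}

For convergence in measure this closes the gap between \eqref{eq:BW} and maximal energy, and it answers both questions.

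\begin{thm}[Exact criterion and zero-one law in measure]\label{thm:criterion}
Let $(a_n)$ be a strictly increasing sequence of integers, and let $N$ tend to infinity through any fixed infinite subset of $\N$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\eta_N\to0$.
\item[(b)] For every $s>0$ we have $R_N(\cdot,s)\to2s$ in $L^1[0,1]$, hence in measure.
\item[(c)] There is a set $G\subset[0,1]$ of positive measure such that, for every $s>0$, we have $R_N(\cdot,s)\to2s$ in measure on $G$.
\end{enumerate}
\end{thm}

The new implication is that (a) gives (b). That (c) gives (a) is a version of the theorem of Larcher and Stockinger along subsequences, and we include a short proof.

\begin{cor}[A dichotomy along subsequences]\label{cor:dichotomy}
If $\liminf\eta_N=0$, there are $N_1<N_2<\dots$ such that almost every $\alpha$ satisfies $R_{N_j}(\alpha,s)\to2s$ for all $s>0$. If $\liminf\eta_N>0$, then no $\alpha$ has this property along any subsequence.
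\end{cor}

For pointwise convergence along all $N$ we answer Question~\ref{q:01} when the set of positive measure is an interval, up to a null set.

\begin{thm}[One interval is enough]\label{thm:local}
Let $(a_n)$ be a strictly increasing sequence of integers and let $I$ be a nonempty open interval. If almost every $\alpha\in I$ is Poissonian, then $(a_n)$ is metric Poissonian.

In all cases, the set of numbers that are not Poissonian has the same Hausdorff dimension as its intersection with $I$.
\end{thm}

\subsection{What remains open}

We do not settle Question~\ref{q:01} for pointwise convergence on an arbitrary set of positive measure. The proof of Theorem~\ref{thm:local} uses Poissonian numbers that approach a rational along a prescribed sequence, and a set of positive measure need not contain them. We also do not claim that the rate in \eqref{eq:main} is optimal.

\subsection{Summary of notation}

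The following symbols are used in more than one section.
\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Definition & Name\\
\midrule
$\N$ & $\{1,2,3,\dots\}$ & natural numbers\\
$r(d)$ & $\#\{(a,a')\in A^2:a-a'=d\}$ & difference function\\
$\eta(A)$ & $N^{-3}\sum_d r(d)^2$ & normalized energy\\
$w(d)$ & $2r(d)/N$ if $d\in\N$, otherwise $0$ & weight of a difference\\
$t_H$ & $\exp(c_0\sqrt{\log H})$ & saving at height $H$\\
$F_X$ & $\{u/v:u,v\in\N,\ u,v\le X\}$ & fractions of height at most $X$\\
$\ord_p d$ & exponent of the prime $p$ in $d$ & $p$-adic order\\
\bottomrule
\end{tabular}
\end{center}
We will use without further comment that
\[
 0\le w\le2,\qquad \sum_{d\in\N}w(d)=N-1,\qquad \sum_{d\in\N}w(d)^2\le2\eta(A)N .
\]

\section{Basic example: the variance can be large}\label{sec:example}

The usual way to prove Poissonian behavior is to show that the variance of $R_A(\cdot,s)$ is small. We first give an example in which the energy is small but the variance is not. It also shows which part of $R_A$ has to be cut off.

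Fix $s>0$ and let $L=\lfloor N/(\log N)^{1/4}\rfloor$. Let $A$ consist of $1,\dots,L$ and of $N-L$ powers of $2$ larger than $L$. Since $E(A)^{1/4}$ is the $L^4$ norm of the exponential sum over $A$, we have $E(A)^{1/4}\le L^{3/4}+(2N^2)^{1/4}$. Hence $\eta(A)\to0$ as $N\to\infty$.

Suppose $|\alpha-b/q|\le s/(NL)$, where $b/q$ is a reduced fraction with $q\le L/2$. Every pair of distinct elements of $\{1,\dots,L\}$ that are congruent modulo $q$ is then counted in $R_A(\alpha,s)$. There are at least $L^2/q-L\ge L^2/(2q)$ such ordered pairs. For large $N$ the arcs around different fractions are disjoint, so
\[
 \int_0^1R_A(\alpha,s)^2\,d\alpha\ge\sum_{q\le L/2}\varphi(q)\,\frac{2s}{NL}\Big(\frac{L^2}{2Nq}\Big)^2\gg s\Big(\frac LN\Big)^3\log L\longrightarrow\infty ,
\]
where $\varphi$ is Euler's function. Thus Theorem~\ref{thm:main} is false with the $L^2$ norm in place of the $L^1$ norm.

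In this example, many differences $d$ have $d\alpha$ close to an integer $m$, and all of them give the \emph{same} fraction $m/d$. We will see that for every set $A$ such coincidences are the only source of variance. The real work is to show that they carry little of the first moment.

\section{Proof of Theorem~\ref{thm:main}: reduction to large denominators}\label{sec:reduction}

Fix $A$ and $s$, and write $R=R_A(\cdot,s)$, $\eta=\eta(A)$ and $\psi=s/N<1/2$. Call $(d,m)\in\N\times\Z$ a \emph{hit} of $\alpha$ if $|d\alpha-m|\le\psi$. For $x\in\Q$ let $W_x(\alpha)$ be the sum of $w(d)$ over the hits with $m/d=x$. Then
\[
 R=\sum_{x\in\Q}W_x,\qquad \mu:=\int_0^1R\,d\alpha=2s\Big(1-\frac1N\Big).
\]

\begin{lem}[Different fractions create no variance]\label{lem:off}
We have\footnote{This is the overlap estimate of Duffin and Schaeffer \cite{DS}. It is important here that the constant is $1$.}
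\[
 \int_0^1\sum_{x\ne y}W_xW_y\,d\alpha\le\mu^2 .
\]
\end{lem}

\begin{proof}
Fix $d,d'\in\N$. Put $g=\gcd(d,d')$, $h=g/(dd')$ and
$\phi=\one_{[-\psi/d,\psi/d]}*\one_{[-\psi/d',\psi/d']}$.
As $m$ runs through $0,\dots,d-1$ and $m'$ through $\Z$, the number $m/d-m'/d'$ runs through the multiples of $h$, each exactly $g$ times. The mean number of pairs of hits $(d,m)$, $(d',m')$ with $m/d\ne m'/d'$ is therefore
\[
 g\sum_{j\ne0}\phi(jh)\le\frac gh\int_{\mathbb R}\phi=4\psi^2 .
\]
The inequality holds because $\phi$ is even and does not increase on $[0,\infty)$. Now multiply by $w(d)w(d')$ and sum.
\end{proof}

The effect of equal fractions is measured by
\[
 \Theta=\int_0^1\sum_xW_x\min\{1,W_x\}\,d\alpha .
\]

\begin{lem}[Truncation]\label{lem:trunc}
We have $\int_0^1|R-\mu|\,d\alpha\le\Theta+\sqrt{(1+2\mu)\Theta}$.
\end{lem}

\begin{proof}
Let $U=\sum_x\min\{1,W_x\}$, so that $U\le R$. For $W\ge0$, both $W-\min\{1,W\}$ and $\min\{1,W\}^2$ are at most $W\min\{1,W\}$. Hence $\int(R-U)\le\Theta$, and Lemma~\ref{lem:off} gives $\int U^2\le\mu^2+\Theta$. It follows that
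\[
 \int(U-\mu)^2\le\mu^2+\Theta-2\mu(\mu-\Theta)+\mu^2=(1+2\mu)\Theta .
\]
The triangle and Cauchy--Schwarz inequalities finish the proof.
\end{proof}

Two hits with the same fraction are rational multiples of each other. Multipliers with a small denominator are controlled by the energy. For the others we use the next proposition, which makes no assumption on the energy.

\begin{prop}[Large denominators are negligible for every set]\label{prop:large}
There is an absolute constant $c_0\in(0,1)$ such that for every $A$ and every integer $H\ge2$, with $t_H=\exp(c_0\sqrt{\log H})$,
\[
 \Sigma_H:=\sum_{H\le v<2H}\ \sum_{d\in\N}w(d)\min\Bigg\{1,\sum_{\substack{1\le u\le2t_HH\\ \gcd(u,v)=1}}w(ud/v)\Bigg\}\ll\frac{NH}{t_H}.
\]
\end{prop}

We prove it in Sections~\ref{sec:tools} and~\ref{sec:large}. Let us first see how it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The left side of \eqref{eq:main} is at most $4s$, so we may assume $\eta\le1/4$.

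Let $(d,m)$ be a hit of $\alpha$ and write $|d\alpha-m|=\theta\psi$. The hits with the same fraction are the pairs $(ud/v,um/v)$, where $u,v\in\N$ are coprime, $v$ divides $d$ and $m$, and $u\theta\le v$. By periodicity,
\[
 \Theta=\frac{2s}N\sum_{d\in\N}w(d)\,\frac1d\sum_{m=0}^{d-1}\int_0^1\min\Bigg\{1,\sum_{v\mid\gcd(d,m)}\ \sum_{\substack{u\le v/\theta\\ \gcd(u,v)=1}}w(ud/v)\Bigg\}\,d\theta .
\]
Put $H_1=\lceil\eta^{-1/2}\rceil$ and $\tau=t_{H_1}$. The range $\theta<1/\tau$ contributes at most $2s/\tau$. In the remaining range $u\le\tau v$. The function $\min\{1,\cdot\}$ is subadditive, and a divisor $v$ of $d$ divides a proportion $1/v$ of the numbers $m$. Therefore
\[
 \Theta\le\frac{2s}\tau+\frac{2s}N\sum_{v\in\N}\frac1v\sum_{d\in\N}w(d)\min\Bigg\{1,\sum_{\substack{u\le\tau v\\ \gcd(u,v)=1}}w(ud/v)\Bigg\}.
\]
By Cauchy--Schwarz, $\sum_dw(d)w(ud/v)\le2\eta N$. So the terms with $v<H_1$ contribute at most $4s\tau H_1\eta\ll s\eta^{1/4}$. If $H=2^jH_1$ with $j\ge0$ and $H\le v<2H$, then $\tau v\le2t_HH$. By Proposition~\ref{prop:large}, these $v$ contribute $\ll s/t_H$. Since $\sqrt{\log H}\ge\frac12\sqrt{\log H_1}+\frac12\sqrt{j\log2}$, the sum over $j$ is $\ll s\tau^{-1/2}$. Altogether
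\[
 \Theta\ll s\exp\big(-c_1\sqrt{\log(1/\eta)}\big)
\]
with an absolute $c_1>0$. Finally $|\mu-2s|=2s/N\le2s\eta$, so Lemma~\ref{lem:trunc} gives \eqref{eq:main} with $c=c_1/2$.
\end{proof}

\section{Unstructured and structured differences}\label{sec:tools}

We split $w$ into two parts. The first has small $\ell^2$ norm, and the following estimate will dispose of it.

\begin{lem}[Dilates of $w$ are nearly orthogonal]\label{lem:dilates}
For $X\ge2$,
\[
 \sum_{d\in\N}\Big(\sum_{z\in F_X}w(zd)\Big)^2\ll NX^2(\log X)^{10}.
\]
\end{lem}

\begin{proof}
For rational $x>0$ let $T(x)=\sum_{d\in\N}w(d)w(xd)$. Then $N^2T(x)/4$ is the number of unordered pairs of points of $A\times A$ that span a line of slope $x$.

We use the Szemer\'edi--Trotter theorem:\footnote{Szemer\'edi and Trotter \cite{ST}.} given $n$ points of the plane and $k\ge2$, the number of lines containing at least $k$ of them is $\ll n^2/k^3+n/k$. Let $Z$ be a finite set of positive slopes. A line meets $A\times A$ in at most $N$ points. For $2\le k\le N$, consider the lines with slope in $Z$ that contain between $k$ and $2k$ points of $A\times A$. Their number is $\ll N^4/k^3$. It is also at most $N^2\#Z/k$, because parallel lines are disjoint. Summing over the powers of two $k$, we obtain
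\begin{equation}\label{eq:slopes}
 \sum_{x\in Z}T(x)\ll\frac1{N^2}\sum_k\min\Big\{\frac{N^4}k,\ kN^2\#Z\Big\}\ll N\sqrt{\#Z}.
\end{equation}

Let $\rho(x)$ be the number of pairs $(z,z')\in F_X^2$ with $z'/z=x$, so that $\rho(x)\le X^2$. The sum in the lemma is at most $\sum_x\rho(x)T(x)$. Applying \eqref{eq:slopes} to each of the $O(\log X)$ sets $\{x:2^j\le\rho(x)<2^{j+1}\}$ gives
\[
 \sum_x\rho(x)T(x)\ll N\log X\Big(\sum_x\rho(x)^2\Big)^{1/2}.
\]
The last sum is at most the number of solutions of $n_1n_2n_3n_4=n_5n_6n_7n_8$ in natural numbers up to $X$. Writing $\tau_4$ for the fourfold divisor function, this is at most $\sum_{n\le X^4}\tau_4(n)^2\ll X^4(\log X)^{15}$.
\end{proof}

The second part of $w$ is supported on a few sets whose iterated sumsets grow polynomially.

\begin{lem}[Decomposition of the differences]\label{lem:structure}
There is an absolute constant $C_1$ with the following property. For every $L\ge2$ and $M\ge L^{C_1}$ there is a set $D\subset\N$ such that
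\[
 \#D\le LN,\qquad\sum_{d\in\N\setminus D}w(d)^2\le\frac{5N}L,
\]
and $D$ is the union of at most $M$ sets $Y$, each of which satisfies
\begin{equation}\label{eq:growth}
 \#(\ell Y)\le M\ell^MN\quad\text{for every }\ell\in\N.
\end{equation}
\end{lem}

\begin{proof}
We use two standard results on finite sets of integers.\footnote{See Tao and Vu \cite[Chapters 2 and 6]{TV}.} The Balog--Szemer\'edi--Gowers theorem says that if $E(B)\ge(\#B)^3/K$ with $K\ge2$, then some $Y\subset B$ has $\#Y\ge K^{-C}\#B$ and $\#(Y+Y)\le K^C\#Y$, with $C$ absolute. The Pl\"unnecke--Ruzsa inequality says that $\#(Y+Y)\le K\#Y$ implies $\#(iY-jY)\le K^{i+j}\#Y$.

Let $D_0=\{d\in\N:w(d)\ge1/L\}$. Then $\#D_0\le LN$, and the sum of $w^2$ outside $D_0$ is at most $N/L$.

We claim that every $B\subset D_0$ with $\#B\ge N/L$ has large energy. Let $n(x)$ count the pairs $(a,d)\in A\times B$ with $a+d=x$. Then $\sum_{x\in A}n(x)=\sum_{d\in B}r(d)\ge N\#B/(2L)$. Two applications of Cauchy--Schwarz give
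\[
 \frac{N(\#B)^2}{4L^2}\le\sum_xn(x)^2\le\sqrt{E(A)E(B)}\le\sqrt{N^3E(B)},
\]
and so $E(B)\ge(\#B)^3/(16L^5)$.

Consequently $B$ contains a set $Y$ with $\#Y\ge N/K$ and $\#(Y+Y)\le K\#Y$, where $K$ is a fixed power of $L$. Remove such sets from $D_0$ one after another until fewer than $N/L$ elements remain, and let $D$ be their union. There are at most $KL$ steps. The remaining elements add at most $4N/L$ to the sum of $w^2$.

For \eqref{eq:growth} we use Ruzsa's covering argument. Let $S\subset2Y-Y$ be maximal such that the sets $x+Y$ with $x\in S$ are disjoint. They lie in $3Y-Y$, so $\#S\le K^4$. By maximality $2Y-Y\subset S+Y-Y$, and by induction $\ell Y-Y\subset(\ell-1)S+Y-Y$. Hence $\#(\ell Y)\le\ell^{K^4}K^2LN$.
\end{proof}

\subsection{Notes to Lemma~\ref{lem:dilates}}

The estimate \eqref{eq:slopes} is known from the work of Murphy, Roche-Newton and Shkredov.\footnote{\cite{MRS}.} The use of sum-product estimates in the pair correlation problem is due to Bloom and Walker.\footnote{\cite{BW}.} For us it matters that the loss in the lemma is a power of $\log X$ and not of $\log N$.

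\section{Proof of Proposition~\ref{prop:large}}\label{sec:large}

Write $t=t_H$ and $X=2tH$. The constant $c_0$ will be fixed at the end of the proof. Since $\Sigma_H\le NH$, we may assume that $H$ is large in terms of $c_0$.

Apply Lemma~\ref{lem:structure} with $L=t^6$ and an integer $M$ such that
\[
 t^7\le M\le t^{C_2},
\]
where $C_2$ is absolute and does not depend on $c_0$. As $H$ is large, $M$ is large too, and $X\le2^M$. Let $w'=w\one_{\N\setminus D}$. For $H\le v<2H$ define
\[
 D_v=\{d\in D: ud/v\in D\text{ for some }u\in\N\text{ with }u\le X,\ \gcd(u,v)=1\}.
\]
The set $F_X$ is closed under inversion. Separating the terms of $\Sigma_H$ in which $d$ or $ud/v$ lies outside $D$, we get
\[
 \Sigma_H\le2\sum_{H\le v<2H}\#D_v+2\sum_{d\in\N}w'(d)\sum_{z\in F_X}w(zd).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:dilates}, the second term is $\ll Nt^{-3}X(\log X)^5\ll NH/t$.

Call $v\in[H,2H)$ \emph{rich} if $\#D_v\ge N/t$. The other values of $v$ contribute at most $2NH/t$ to the first term. Since $\#D_v\le t^6N$, it remains to prove that
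\begin{equation}\label{eq:rich}
 \#\{v:v\text{ is rich}\}\ll H/t^7 .
\end{equation}

\subsection{Rich denominators use few primes}

If $p$ divides a rich $v$, then many elements of $D$ have a companion in $D$ of smaller $p$-adic order. Companions that belong to different primes are additively independent for coefficients smaller than these primes. Too many primes would therefore make sumsets grow faster than \eqref{eq:growth} allows.

\begin{lem}[Few primes divide a rich number]\label{lem:primes}
At most $M^7$ primes divide at least one rich number.
\end{lem}

\begin{proof}
Suppose there are more. Then at least $M^6$ of them exceed $M^3$. Let $V$ be a minimal set of rich numbers such that each of these large primes divides a member of $V$. A number below $2H$ has at most $M$ prime factors, so $\#V\ge M^5$. By minimality, every $v\in V$ has a prime factor $p(v)>M^3$ that divides no other member of $V$.

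\emph{We first find many differences that share many denominators.} For $v\in V$ and $d\in D_v$ fix an element $d[v]=ud/v\in D$ as in the definition of $D_v$. There are at least $N\#V/t$ pairs $(v,d)$. Hence one of the sets $Y$ of Lemma~\ref{lem:structure} contains $d[v]$ for at least $N\#V/(tM)$ pairs. Call these pairs admissible, and let $n(d)$ be the number of admissible pairs containing $d$.

The elements with $n(d)<\#V/(2M^2)$ account for at most half of $N\#V/(tM)$ pairs, because $\#D\le t^6N$ and $t^7\le M$. So at least $N/(2tM)\ge N/M^2$ elements satisfy $n(d)\ge\#V/(2M^2)$.

Put $k=M^2$. For each of these elements, $n(d)\ge M^3/2\ge2k$. If distinct $v_0,\dots,v_k\in V$ are chosen uniformly at random, all pairs $(v_i,d)$ are therefore admissible with probability at least $(4M^2)^{-k-1}$. We can thus fix distinct $v_0,\dots,v_k$ and a set $B\subset D$ with
\begin{equation}\label{eq:B}
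 \#B\ge NM^{-2}(4M^2)^{-k-1},\qquad d[v_i]\in Y\quad\text{for }d\in B,\ 0\le i\le k .
\end{equation}

\emph{Next we form many different sums.} Write $p_i=p(v_i)$. Divide $B$ into classes according to the vector $(\ord_{p_1}d,\dots,\ord_{p_k}d)$. Choose one representative in each class, and let $d^*$ denote the representative of the class of $d$. For $d\in B$ and integers $1\le b_1,\dots,b_k\le M^3$ put
\begin{equation}\label{eq:y}
 y=d[v_0]+\sum_{i=1}^kb_i\,d^*[v_i].
\end{equation}

We claim that a given $y$ arises from at most $X$ choices of $(d,b_1,\dots,b_k)$. Fix $1\le i\le k$. The prime $p_i$ divides neither $b_i$ nor the numerator $u$ used to define $d^*[v_i]$. So the term $b_id^*[v_i]$ has $p_i$-adic order
\[
 \ord_{p_i}d-\ord_{p_i}v_i<\ord_{p_i}d .
\]
All other terms of \eqref{eq:y} have order at least $\ord_{p_i}d$, since $p_i\nmid v_j$ for $j\ne i$. Hence $\ord_{p_i}y=\ord_{p_i}d-\ord_{p_i}v_i$. This shows that $y$ determines the class of $d$, and with it $d^*$.

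If two choices with coefficients $b_i$ and $b_i'$ give the same $y$, then $(b_i-b_i')d^*[v_i]$ has order at least $\ord_{p_i}d$. Thus $p_i\mid b_i-b_i'$, and so $b_i=b_i'$. Therefore $y$ determines all the $b_i$, and then also $d[v_0]$. As $d=v_0d[v_0]/u$ with $u\le X$, there are at most $X$ possibilities for $d$. This proves the claim.

\emph{Finally we count.} Every $y$ lies in $\ell Y$ for some $\ell\le1+kM^3\le M^6$. By the claim and \eqref{eq:growth},
\[
 M^{3k}\#B\le X\cdot M^6\cdot M\cdot M^{6M}N .
\]
With \eqref{eq:B}, $k=M^2$ and $X\le2^M$, this gives
\[
 (M/4)^{M^2}\le4\cdot2^MM^{6M+11},
\]
which is false for large $M$.
\end{proof}

\subsection{Counting the rich denominators}

We deduce \eqref{eq:rich} by Rankin's trick. Let $J=M^7$ and $\sigma=1-1/\log J$. As $J$ is large, we have $\sigma\ge1/2$ and $n^{-\sigma}\le3/n$ for $n\le J+1$. Also $(1-x)^{-1}\le\exp(4x)$ for $0\le x\le2^{-1/2}$. By Lemma~\ref{lem:primes}, the number of rich $v$ is at most
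\[
 \sum_{v\text{ rich}}\Big(\frac{2H}v\Big)^\sigma\le(2H)^\sigma\prod_{n=2}^{J+1}(1-n^{-\sigma})^{-1}\le2H\exp\Big(-\frac{\log H}{\log J}\Big)(J+1)^{12}.
\]
Now take $c_0=1/(70C_2)$. Then $\log J\le\frac1{10}\sqrt{\log H}$, and the last expression is
$\ll H\exp(-8\sqrt{\log H})\le H/t^7$.
This proves \eqref{eq:rich}. The proofs of Proposition~\ref{prop:large} and Theorem~\ref{thm:main} are complete. \qed

\section{Large energy and the proof of Theorem~\ref{thm:criterion}}

Large energy prevents the Poisson limit at every single $\alpha$, because it forces the function $s\mapsto R_A(\alpha,s)$ to jump.

\begin{lem}[Large energy creates a jump]\label{lem:jump}
Let $\eta(A)\ge\delta>0$ and $N\ge10/\delta^2$. For every real $\alpha$ there is $d\in\N$ with
\[
 r(d)\ge\frac{\delta^2N}8,\qquad\|d\alpha\|\le\frac{10}{\delta^2N}.
\]
\end{lem}

\begin{proof}
Let $B=\{b\in\Z:r(b)\ge\delta N/2\}$. The differences outside $B$ contribute at most $\delta N^3/2$ to $E(A)$, so $\#B\ge\delta N/2$. Put $k=\lceil4/\delta\rceil$, so that $k\le5/\delta\le\#B$. By averaging, some arc of length $k/\#B\le10/(\delta^2N)$ contains $b\alpha$ modulo $1$ for $k$ distinct elements $b_1,\dots,b_k$ of $B$.

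The sets $A_i=A\cap(A+b_i)$ have total size $S\ge k\delta N/2\ge2N$. By Cauchy--Schwarz,
\[
 \sum_{i\ne j}\#(A_i\cap A_j)\ge\frac{S^2}N-S\ge\frac{S^2}{2N}\ge\frac{k^2\delta^2N}8 .
\]
So $r(b_i-b_j)\ge\#(A_i\cap A_j)\ge\delta^2N/8$ for some $i\ne j$. Take $d=|b_i-b_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:dichotomy}]
Suppose that for one $\alpha$, and along some sequence of $N$, we have $R_N(\alpha,s)\to2s$ for all rational $s>0$. We claim that $\eta_N\to0$ along this sequence. By monotonicity in $s$, the convergence is uniform on bounded subsets of $[0,\infty)$. But if $\eta_N\ge\delta$ and $N$ is large, Lemma~\ref{lem:jump} shows that $R_N(\alpha,\cdot)$ either is at least $\delta^2/4$ at $s=0$ or jumps by at least $\delta^2/4$ at a point of $(0,10/\delta^2]$. This can happen only finitely often, which proves the claim.

Theorem~\ref{thm:main} shows that (a) implies (b), and (b) clearly implies (c). Assume (c). Every subsequence has a further subsequence along which $R_N(\alpha,s)\to2s$ for almost every $\alpha\in G$ and all rational $s>0$. By the claim, $\eta_N\to0$ along the further subsequence. This gives (a).

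For the first part of the corollary, apply (b) along a subsequence with $\eta_N\to0$, and extract a further one that converges almost everywhere for all rational $s>0$. Monotonicity extends the convergence to all $s>0$. The second part follows from the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

This section does not use the previous ones. Let $P$ be the set of Poissonian numbers. It is invariant under integer translations. We prove a statement about individual points.

\begin{prop}[Rational images of $\alpha$ decide whether $\alpha$ is Poissonian]\label{prop:local}
Let $I$ be a nonempty open interval and let $\alpha$ be irrational. Suppose that $P$ contains every number in $I$ of the form $(h\alpha+j)/n$ with $h,n\in\N$ and $j\in\Z$. Then $\alpha\in P$.
\end{prop}

By the proposition, the complement of $P$ is covered by $\Q$ and countably many affine images of $I\setminus P$. Both statements of Theorem~\ref{thm:local} follow.

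The idea of the proof is that the close pairs of $(\alpha+j)/n$ are the close pairs of $\alpha$ that satisfy a congruence modulo $n$. If we can count these for enough moduli, a second moment argument recovers the total.\footnote{The second moment argument is that of Tur\'an \cite{T}. Affine maps with rational coefficients are also the tool in the zero-one laws of Cassels \cite{C} and Gallagher \cite{G}.}

\begin{proof}
Choose a fraction $b/q\in I$ with $q\in\N$. Since $\alpha$ is irrational, there is $h\in\N$ with $h\equiv1\pmod q$ and $h\alpha\in I+\Z$. Then $h\alpha\in P$. For $n\equiv1\pmod q$ put
\[
 j_n=\frac{b(n-1)}q\in\Z,\qquad\beta_n=\frac{\alpha+j_n}n .
\]
Both $\beta_n$ and $h\beta_n$ tend to $b/q$ modulo $1$. So there is $n_0>h$ such that both belong to $P$ when $n\ge n_0$.

Fix $s>0$ and let $N>2hs$. Let $\Omega$ be the set of triples $(a,a',m)$, where $a\ne a'$ are among $a_1,\dots,a_N$, $m\in\Z$, and
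\[
 |dh\alpha-m|\le hs/N\qquad\text{with }d=a-a'.
\]
Let $\nu$ give mass $1/N$ to each triple, and let $\Omega'$ consist of the triples with $h\mid m$. Then
\begin{equation}\label{eq:total}
 \nu(\Omega)=R_N(h\alpha,hs)\to2hs,\qquad\nu(\Omega')=R_N(\alpha,s).
\end{equation}
Let $\Omega_n$ consist of the triples with $n\mid qm-bhd$.

Suppose $n\ge n_0$, $n\equiv1\pmod q$ and $\gcd(n,h)=1$. The inequality $\|dh\beta_n\|\le hs/(nN)$ holds exactly when $(a,a')$ extends to a triple of $\Omega$ with $n\mid m+dhj_n$. After multiplication by $q$, this congruence becomes the one defining $\Omega_n$. In the same way, $\|d\beta_n\|\le s/(nN)$ holds exactly when $(a,a')$ extends to a triple of $\Omega'\cap\Omega_n$; here we use $\gcd(n,h)=1$. Hence, as $N\to\infty$,
\begin{equation}\label{eq:cong}
 \nu(\Omega_n)=R_N\Big(h\beta_n,\frac{hs}n\Big)\to\frac{2hs}n,\qquad
 \nu(\Omega'\cap\Omega_n)=R_N\Big(\beta_n,\frac sn\Big)\to\frac{2s}n .
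\end{equation}

Take a finite nonempty set of primes $p\ge n_0$ with $p\equiv1\pmod q$. With sums running over this set, put
\[
 \Lambda=\sum_p\frac1p,\qquad f=\frac1\Lambda\sum_p\one_{\Omega_p}.
\]
For $p\ne p'$ we have $\Omega_p\cap\Omega_{p'}=\Omega_{pp'}$. So \eqref{eq:total} and \eqref{eq:cong} give
\[
 \int_\Omega(f-1)^2\,d\nu\to\frac{2hs}{\Lambda^2}\sum_p\frac1p\Big(1-\frac1p\Big)\le\frac{2hs}\Lambda,
 \qquad\int_{\Omega'}f\,d\nu\to2s .
\]
By Cauchy--Schwarz,
\[
 \limsup_N|R_N(\alpha,s)-2s|\le\limsup_N\int_\Omega|f-1|\,d\nu\le\frac{2hs}{\sqrt\Lambda}.
\]
By Dirichlet's theorem, the sum of $1/p$ over the primes $p\equiv1\pmod q$ diverges. We can therefore take $\Lambda$ as large as we like, and $\alpha\in P$.
\end{proof}

\section{Examples}

\subsection{The primes and their dense subsets}

The first $N$ primes have $\eta_N\ll1/\log N$.\footnote{See Walker \cite{W}.} The energy can only decrease when elements are removed, so every subset of the primes of positive lower relative density has $\eta_N\to0$. By Theorem~\ref{thm:criterion}, all these sequences are Poissonian in measure. The primes are not metric Poissonian, so almost everywhere convergence cannot be added to the equivalent conditions of that theorem.

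\subsection{Sequences without long arithmetic progressions}

Suppose that a strictly increasing sequence is not Poissonian in measure. By Theorem~\ref{thm:criterion}, $\eta_N$ is bounded below along a subsequence. By the Balog--Szemer\'edi--Gowers theorem, the sequence then has arbitrarily large finite subsets $Y$ with $\#(Y+Y)\le K\#Y$ for a fixed $K$. By the theorems of Freiman and Szemer\'edi,\footnote{See Tao and Vu \cite{TV}.} such a set contains an arithmetic progression of any prescribed length once it is large enough.

Thus every strictly increasing sequence of integers that contains no $k$-term arithmetic progression, for some $k$, is Poissonian in measure.

\end{document}
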